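\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\One}{\mathbf{1}}

\title{Noisy planted colorings and the Amit--Linial--Matou\v{s}ek conjecture on the chromatic number of random lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amit, Linial, and Matou\v{s}ek (2002) proved that a large random lift of a $k$-chromatic graph has chromatic number $\Omega(\sqrt{k/\log k})$. They conjectured that the truth is $\Omega(k/\log k)$, as it is for complete graphs. We disprove this conjecture and show that their square-root bound is optimal up to a constant factor. Even for base graphs of arbitrarily large girth, the chromatic number can drop to $O(\sqrt{k})$. Like Kunisky and Yu (2024), we plant a structure in a specially chosen base graph and let the random lift inherit it. Our structure is a family of 3-colorings corrupted by noise, which is adversarial in the base graph but becomes random in the lift. We also prove that the conjectured bound does hold when $k$ is the fractional chromatic number of the base graph, and when the maximum degree is polynomial in $k$. The latter case includes all non-bipartite Ramanujan base graphs.
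\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines how far the chromatic number of a graph can fall when the graph is replaced by a large random lift. All graphs are finite and simple. The base graph is held fixed, and ``with high probability'' refers to the limit in which the order $m$ of the lift tends to infinity.

\begin{definition}[Random lift \cite{ALMR01}]
For a graph $H$, let $\sL_m(H)$ be the law of the following graph on $V(H)\times[m]$. The set $\{v\}\times[m]$ is the \emph{fiber} of $v$. Independently for every edge $uv$ of $H$, the fibers of $u$ and $v$ are joined by a uniformly random perfect matching.
\end{definition}

A proper coloring of $H$ pulls back to every lift $G$, so $\chi(G)\le\chi(H)$. In the terminology of Kunisky and Yu \cite{KY24}, the function $-\chi$ is \emph{lift-monotone}. A lift also has colorings that are not constant on fibers, and these may use fewer colors. How many fewer?

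Amit, Linial, and Matou\v{s}ek posed this question and proved the following. We write $\chi_f$ for the fractional chromatic number.

\begin{proposition}[Chromatic number of random lifts \cite{ALM02}]\label{prop:alm}
There are absolute constants $c,C>0$ such that, for every graph $H$ with an edge, the following hold with high probability for $G\sim\sL_m(H)$:
\begin{enumerate}
\item $\chi(G)\ge c\sqrt{\chi(H)/\log\chi(H)}$.
\item $\chi(G)\ge c\,\chi_f(H)/\log^2\chi_f(H)$.
\item If $H=K_k$, then $ck/\log k\le\chi(G)\le Ck/\log k$.
\end{enumerate}
\end{proposition}
\noindent
They proposed that complete graphs are essentially the worst case.

\begin{conjecture}[Amit--Linial--Matou\v{s}ek \cite{ALM02}]\label{conj:alm}
There is $c>0$ such that, for every graph $H$ with an edge, $G\sim\sL_m(H)$ has $\chi(G)\ge c\,\chi(H)/\log\chi(H)$ with high probability.
\end{conjecture}

To our knowledge, the nearly quadratic gap between the proved and the conjectured bound had not been narrowed from either side. Our first aim is to close it: the conjecture is false, and the proved bound is the truth. Our second aim is to identify forms of the conjecture that do hold. Table~\ref{table:results} collects the results.

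\subsection{Main Results: Counterexamples}

\begin{theorem}[Optimal drop in chromatic number]\label{thm:main}
For every sufficiently large $k$, there is a connected regular graph $H$ with $\chi(H)=k$ such that, with high probability, $G\sim\sL_m(H)$ has
\[ \chi(G)\le 300\sqrt{\frac{k}{\log k}}. \]
\end{theorem}
\noindent
By Proposition~\ref{prop:alm}, only the constant can be improved.

For complete graphs, the drop in chromatic number goes together with the disappearance of short cycles. One might therefore expect the conjecture to hold when the base graph has no short cycles to begin with. It fails there too.

\begin{theorem}[Base graphs of large girth]\label{thm:girth}
For every $g$ and every $k\ge k_0(g)$, there is a graph $H$ of girth at least $g$ with $\chi(H)=k$ such that, with high probability, $G\sim\sL_m(H)$ has $\chi(G)\le 400\sqrt{k}$.
\end{theorem}

Our approach resembles the planting strategy of \cite{KY24}. That work places an unusual structure in a large random graph by choosing a finite base graph that has the structure, lifting it, and checking that the structure survives noise applied to the lift. Coloring is the fragile case there, since one noisy edge inside a color class ruins a planted coloring.

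We exploit this fragility by applying the noise \emph{before} the lift. We plant $s$ different 3-colorings in the base graph. We then allow each vertex about $s^2\log s$ violations of these colorings, in total, on its edges to earlier vertices. Placed adversarially, these violations raise the chromatic number of the base graph to order $s^2\log s$. In the lift, they are carried by independent random matchings. This lets us merge the planted colorings into a single proper coloring, with $3s$ colors, of all but a tiny fraction of every fiber. A further $O(s)$ colors handle the rest.

\subsection{Main Results: Lower Bounds}

The conjectured bound becomes true after either of two changes. We write $\Delta(H)$ for the maximum degree.

\begin{theorem}[Fractional and bounded-degree forms]\label{thm:lower}
There is an absolute constant $c>0$ such that, for every graph $H$ with $\Delta(H)\ge2$, the following hold with high probability for $G\sim\sL_m(H)$:
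\begin{enumerate}
\item $\chi(G)\ge c\,\chi_f(H)/\log\chi_f(H)$.
\item $\chi(G)\ge c\,\chi(H)/\log\Delta(H)$.
\end{enumerate}
\end{theorem}
\noindent
Both bounds have the right order for complete graphs. The first removes a logarithmic factor from Proposition~\ref{prop:alm}. The second proves Conjecture~\ref{conj:alm} for each class of graphs in which $\Delta$ is bounded by a polynomial in $\chi$.

\begin{remark}[Ramanujan base graphs]
Suppose $H$ is $d$-regular with least eigenvalue at least $-2\sqrt{d-1}$. Hoffman's bound \cite{Hof70} gives $\chi(H)\ge1+d/(2\sqrt{d-1})$, so $d\le4\chi(H)^2$. Hence the conjecture holds for the non-bipartite Ramanujan graphs. For such simple base graphs, the monotonicity bound $\chi(G)\le\chi(H)$ used in \cite{KY24} loses at most a logarithmic factor.
\end{remark}

\begin{table}[t]
\centering
\begin{tabular}{llll}
\hline
\textbf{Base graphs} & $k$ & \textbf{Lower bound on $\chi(G)$} & \textbf{Best example}\\
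\hline
All & $\chi(H)$ & $\sqrt{k/\log k}$ \cite{ALM02} & $\sqrt{k/\log k}$ $^{(\mathrm n)}$\\
Girth at least $g$ & $\chi(H)$ & $\sqrt{k/\log k}$ \cite{ALM02} & $\sqrt{k}$ $^{(\mathrm n)}$\\
$\Delta(H)\le k^{O(1)}$ & $\chi(H)$ & $k/\log k$ $^{(\mathrm n)}$ & $k/\log k$ \cite{ALM02}\\
All & $\chi_f(H)$ & $k/\log k$ $^{(\mathrm n)}$ & $k/\log k$ \cite{ALM02}\\
\hline
\end{tabular}
\caption{How small the chromatic number of $G\sim\sL_m(H)$ can be, with constant factors suppressed. The mark $(\mathrm n)$ indicates a result of this paper.}
\label{table:results}
\end{table}

\subsection{Related Work}

\paragraph{Coloring random lifts}
The closest earlier work is \cite{ALM02}. Besides Proposition~\ref{prop:alm}, it gives base graphs whose random lifts keep the full chromatic number. Later work obtained precise results for particular base graphs, such as $K_5$ minus an edge \cite{FT12} and complete graphs \cite{NP21}. Our lower bounds start from the first moment estimate of \cite{ALM02} and differ in how a coloring of the lift is rounded to one of the base graph.

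\paragraph{Planting with lifts}
Noisy random lifts were used to plant cuts and colorings in \cite{BBKMW21}. Kunisky and Yu \cite{KY24} extended this to arbitrary Ramanujan base graphs, turning conditional hardness of certification into a search for extremal finite graphs. They point to \cite{ALM02} as a possible way to go beyond monotonicity, but do not consider Conjecture~\ref{conj:alm}. Our results are unconditional, and our proofs use no spectral information.

\paragraph{Random subgraphs}
Bukh asked whether keeping each edge of a $k$-chromatic graph with probability $1/2$ leaves a graph of expected chromatic number $\Omega(k/\log k)$; see \cite{BKN23}. For that problem, a bound with $\log|V(H)|$ in the denominator is due to Alon, Krivelevich, and Sudakov \cite{AKS97}, and the fractional version is due to Mohar and Wu \cite{MW20}. Theorem~\ref{thm:lower} is a counterpart of these results for lifts.

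\paragraph{Techniques}
Our base graph is built in the manner of Zykov \cite{Zyk49}, and its large-girth variant uses the standard amalgamation along hypergraphs \cite{NR79}. Lemma~\ref{lem:agreement} is proved by Talagrand's induction method \cite{Tal95} and is close to classical bounds on $t$-intersecting families \cite{Kat64}. The coupon collector estimate in Section~\ref{sec:lift} is familiar from the coloring of triangle-free graphs \cite{Mol19}. Finishing a coloring on a small sparse set is a standard device for random graphs \cite{Luc91}.

\subsection{Open Problems}

\begin{enumerate}
\item Is $\chi(G)$ concentrated on one value for every base graph? This question from \cite{ALM02} is not addressed by our methods.
\item Our base graphs are enormous. By Theorem~\ref{thm:lower}, any graph as in Theorem~\ref{thm:main} has maximum degree $\exp(\Omega(\sqrt{k\log k}))$. Is this attained?
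\item For base graphs of large girth, a factor of $\sqrt{\log k}$ remains between Theorem~\ref{thm:girth} and Proposition~\ref{prop:alm}. Which is correct?
\item We need $m$ to be very large in terms of $H$. How much can a single random 2-lift reduce the chromatic number?
\end{enumerate}

\section{Preliminaries}

\subsection{Notation}

Logarithms are natural unless a base is shown, and $u\sim v$ denotes adjacency. The fractional chromatic number $\chi_f(H)$ is the least $z$ for which some random independent set contains each vertex with probability at least $1/z$.

A \emph{word} is an element of $[3]^s$, and $\mu$ is the uniform measure on words. The \emph{agreement} of two words and the \emph{list} of a word are
\[ \agr(x,y)=|\{i\in[s]:x(i)=y(i)\}|,\qquad L(x)=\{(i,x(i)):i\in[s]\}\subset[s]\times[3]. \]
Thus $|L(x)|=s$ and $|L(x)\cap L(y)|=\agr(x,y)$.

\subsection{Probabilistic Tools}

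The next three lemmas are standard, and we include their short proofs.

\begin{lemma}[Small sets]\label{lem:small}
Let $F$ be a graph with at most $N$ vertices. With high probability, every set of at most $m/(256N^2)$ vertices of $G\sim\sL_m(F)$ induces a 3-colorable graph.
\end{lemma}
\begin{proof}
It suffices to show that no set of $j$ vertices, for $1\le j\le m/(256N^2)$, spans at least $\ell=\lceil3j/2\rceil$ edges. Every such set then contains a vertex of degree at most 2 within it, and is 3-colorable by induction.

Any $\ell$ given pairs inside a $j$-set are all edges with probability at most $(m-j)^{-\ell}\le(2/m)^\ell$. There are at most $(ej^2/2\ell)^\ell\le j^\ell$ ways to choose the pairs. So the expected number of bad $j$-sets is at most
\[ \left(\frac{eNm}{j}\right)^j\left(\frac{2j}{m}\right)^{3j/2}\le\left(8N\sqrt{j/m}\right)^j. \]
This is at most $2^{-j}$, and it tends to zero for each fixed $j$. Hence its sum over $j$ tends to zero.
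\end{proof}

\begin{lemma}[Independent sets; cf.\ \cite{ALM02}]\label{lem:entropy}
With high probability, every independent set of $G\sim\sL_m(H)$ satisfies
\[ \sum_{uv\in E(H)}a_ua_v\le\sum_{v:\,a_v>0}a_v\log\frac{e}{a_v}+\frac1{\sqrt m}, \]
where $a_v$ is the fraction of the fiber of $v$ that the set occupies.
\end{lemma}
\begin{proof}
At most $\exp(m\sum_va_v\log(e/a_v))$ sets have a given profile $(a_v)$. The matching over $uv$ has no edge inside such a set with probability at most $(1-a_v)^{a_um}\le\exp(-ma_ua_v)$. So a profile violating the inequality is realized by an independent set with probability at most $e^{-\sqrt m}$. There are at most $(m+1)^{|V(H)|}$ profiles.
\end{proof}

\begin{lemma}[Negative correlation; cf.\ \cite{DR98}]\label{lem:bins}
Let $X_1,\dots,X_n$ be independent discrete random variables, and let $E_c$ be the event that some $X_i$ equals $c$. Then $\PP[\bigcap_{c\in S}E_c]\le\prod_{c\in S}\PP[E_c]$ for every finite set $S$.
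\end{lemma}
\begin{proof}
Fix $c\in S$ and let $A=\bigcap_{c'\in S\setminus\{c\}}E_{c'}$. By induction it suffices to prove $\PP[A\cap E_c]\le\PP[A]\PP[E_c]$, and we may assume $\PP[E_c]<1$. Resample each $X_i$ that equals $c$ until it takes another value. The result has the law of $(X_i)$ conditioned on the complement of $E_c$, and resampling cannot destroy $A$. Hence $\PP[A\mid\overline{E_c}]\ge\PP[A]$, which is equivalent to the desired inequality.
\end{proof}

\subsection{Noisy Plantings}

Suppose each vertex $v$ of $H$ carries a word $x_v$. Each coordinate of the words gives a map $V(H)\to[3]$, and $\agr(x_u,x_v)$ counts how many of these $s$ colorings the edge $uv$ violates. We use this count to measure noise.

\begin{definition}[Noisy planting]
A \emph{planting} in $H$ of \emph{length} $s$, \emph{depth} $T$, \emph{width} $N$, and \emph{noise} $W$ consists of words $x_v\in[3]^s$ for $v\in V(H)$ and a partition of $V(H)$ into \emph{layers} $V_1,\dots,V_T$, such that for each $t$:
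\begin{enumerate}
\item Every component of $H[V_t]$ has at most $N$ vertices.
\item Every $v\in V_t$ satisfies
\[ \sum_{\substack{u\in V_1\cup\dots\cup V_t\\ u\sim v}}\agr(x_u,x_v)\le W. \]
\end{enumerate}
\end{definition}
\noindent
A vertex is not charged for its edges to later layers. This asymmetry is what will allow $\chi(H)$ to be large.

\section{Counterexamples: Proofs of Theorems~\ref{thm:main} and~\ref{thm:girth}}

We first show that a planting yields a good coloring of the random lift. We then construct base graphs that have a planting but no good coloring.

\subsection{Coloring the Lift}\label{sec:lift}

\begin{proposition}[Plantings survive random lifts]\label{prop:lift}
The following holds for all sufficiently large $s$. If $H$ has a planting of length $s$, depth $T$, width $N\le e^{\sqrt s/20}$, and noise $W=\frac1{40}s^2\log s$, then $G\sim\sL_m(H)$ has $\chi(G)\le3s+3T$ with high probability.
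\end{proposition}

\begin{proof}
Assume $m\ge s$. Order $V(H)$ layer by layer, and arbitrarily within each layer.

\paragraph{(1) A greedy partial coloring.}
We process the fibers in order, using the palette $[s]\times[3]$. On reaching $v$, we expose the matchings between its fiber and earlier fibers. Say that a vertex of the current fiber \emph{sees} a color if one of its neighbors in an earlier fiber has that color. Say that a color is \emph{full} once it has been used $\lceil4m/s\rceil$ times in the current fiber.

Go through the current fiber one vertex at a time. Give each vertex the first color of $L(x_v)$ that it does not see and that is not full. If there is no such color, leave the vertex uncolored. This produces a proper partial coloring. In the fiber of any $u$, only colors of $L(x_u)$ occur, each on at most a $5/s$ fraction of the fiber.

\paragraph{(2) Few vertices are uncolored.}
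Fix $v$ and condition on everything exposed before $v$. Call $c\in L(x_v)$ \emph{light} if $c\in L(x_u)$ for at most $2W/s$ of the earlier neighbors $u$ of $v$. Summed over $c\in L(x_v)$, these counts total at most $W$. Hence at least $s/2$ colors are light.

When the fiber of $v$ is finished, at most $s/4$ colors are full. So at least $s/4$ light colors were never full, and every uncolored vertex of the fiber sees all of them. For a set $S$ of colors, let $Y_S$ be the number of vertices of the fiber that see every color in $S$. The number of uncolored vertices is then at most the maximum of $Y_S$ over sets $S$ of at least $s/4$ light colors.

Fix such a set $S$ and a vertex $w$ of the fiber. The neighbors of $w$ in the different earlier fibers are independent and uniformly distributed. For $s\ge10$, the probability that $w$ does not see a given light color is therefore at least
\[ \left(1-\frac5s\right)^{2W/s}\ge\exp\left(-\frac{20W}{s^2}\right)=\frac1{\sqrt s}. \]
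By Lemma~\ref{lem:bins},
\[ \EE Y_S\le m\left(1-s^{-1/2}\right)^{s/4}\le me^{-\sqrt s/4}. \]
For $w\ne w'$, the two neighbors of $w$ and $w'$ in a given fiber are within total variation distance $1/m$ of an independent pair. So the indicators that make up $Y_S$ have pairwise covariances at most $\deg_H(v)/m$, and $\mathrm{Var}(Y_S)\le(1+\deg_H(v))m$. Chebyshev's inequality gives $Y_S\le2me^{-\sqrt s/4}$ with probability $1-O(1/m)$, where the implicit constant depends only on $H$ and $s$.

There are at most $2^s|V(H)|$ pairs $(v,S)$, a number independent of $m$. So with high probability every fiber has at most $2me^{-\sqrt s/4}$ uncolored vertices.

\paragraph{(3) Completing the coloring.}
Let $F$ be a component of a layer. The part of $G$ lying over $F$ has law $\sL_m(F)$. The number of its uncolored vertices is at most
\[ 2Nme^{-\sqrt s/4}\le\frac{m}{256N^2}, \]
since $N^3\le e^{3\sqrt s/20}$ and $s$ is large. Lemma~\ref{lem:small} holds for all small sets simultaneously, so with high probability these vertices induce a 3-colorable graph for each of the finitely many $F$. No edges join different components of one layer. Three new colors per layer therefore complete the coloring.
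\end{proof}

\subsection{An Agreement Inequality}

To forbid a color at a new vertex of the base graph, we will join it to an older vertex of that color. The noise this costs is the agreement of their words. We now show that the cost can be kept at $O(1)$ per color on average, although two typical words agree in $s/3$ places.

For a nonempty set $F\subseteq[3]^s$, let $f(x,F)=\min_{y\in F}\agr(x,y)$.

\begin{lemma}[Agreement inequality]\label{lem:agreement}
For nonempty $F\subseteq[3]^s$ and $x\sim\mu$,
\[ \EE\,4^{f(x,F)}\le\frac1{\mu(F)}\qquad\text{and}\qquad\EE\big[\One\{x\in F\}\,f(x,F)\big]\le1. \]
\end{lemma}
\begin{proof}
We prove the first inequality by induction on $s$, the case $s=0$ being trivial. Let $F_a=\{y\in[3]^{s-1}:(y,a)\in F\}$, and let $\mu_a$ be its measure. After renaming letters, $\mu_1\ge\mu_2\ge\mu_3$. Put $b=\mu_2/\mu_1\in[0,1]$, so that $\mu(F)\le\mu_1(1+2b)/3$.

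For $a\in\{2,3\}$ we have $f((y,a),F)\le f(y,F_1)$. For $a=1$ we have $f((y,1),F)\le f(y,F_1)+1$, and also $f((y,1),F)\le f(y,F_2)$ if $F_2$ is nonempty. The inductive hypothesis gives
\[ \mu(F)\cdot\EE\,4^{f(x,F)}\le\frac{1+2b}{3}\cdot\frac{2+\min\{4,1/b\}}{3}, \]
where $1/0=\infty$. If $b\le1/4$, the right side is at most $\frac12\cdot2=1$. If $1/4\le b\le1$, it equals $(4+4b+1/b)/9$. This is convex in $b$ and equals 1 at both endpoints, so it is at most 1.

For the second inequality, Jensen's inequality and the first inequality give
\[ 4^{\EE[f(x,F)\mid x\in F]}\le\EE\big[4^{f(x,F)}\mid x\in F\big]\le\mu(F)^{-2}. \]
Hence $\EE[\One\{x\in F\}f(x,F)]\le\mu(F)\log_2(1/\mu(F))\le1$.
\end{proof}

Fix a number of colors $Q\ge1$ and a graph whose vertices carry words. For a word $x$ and a vertex set $B$, possibly empty, call the pair $(x,B)$ \emph{admissible} if
\[ \sum_{u\in B}\agr(x,x_u)\le2Q. \]
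The \emph{profile} of a coloring $\phi$ with colors in $[Q]$ is the set of pairs
\[ P(\phi)=\{(\phi(v),x_v):v\text{ a vertex}\}\subseteq[Q]\times[3]^s. \]

\begin{lemma}[Blocking]\label{lem:block}
For every coloring $\phi$ with colors in $[Q]$, at least half of all words $x$ have the following property. There is a set $B$ such that $(x,B)$ is admissible and $B$ contains a vertex of each color $\gamma$ with $(\gamma,x)\in P(\phi)$.
\end{lemma}
\begin{proof}
Let $F_\gamma=\{x:(\gamma,x)\in P(\phi)\}$, and define
\[ \mathrm{cost}(x)=\sum_{\gamma:\,x\in F_\gamma}f(x,F_\gamma). \]
Lemma~\ref{lem:agreement} gives $\EE\,\mathrm{cost}(x)\le Q$, so at least half of all words have cost at most $2Q$. Let $x$ be one of them. For each $\gamma$ with $x\in F_\gamma$, choose a vertex $u$ of color $\gamma$ with $\agr(x,x_u)=f(x,F_\gamma)$. Let $B$ consist of the chosen vertices.
\end{proof}

\subsection{Construction of the Base Graph}

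\begin{proposition}[Adversarial noise]\label{prop:base}
Let $s\ge1$ and $1\le\rho\le r$ be integers, and let $\Gamma$ be a graph with $\Delta(\Gamma)\le r$ and $\chi(\Gamma)\ge\rho$. There is a graph $H$ with $\chi(H)>\rho s$ that has a planting of length $s$, depth $2s+1$, width $|V(\Gamma)|$, and noise $3rs$.
\end{proposition}
\begin{proof}
Let $Q=\rho s$, and let $H_0$ have no vertices. Given $H_t$, form $H_{t+1}$ as follows. For every admissible pair $(x,B)$ with $B\subseteq V(H_t)$, add a new copy $\Gamma(x,B)$ of $\Gamma$. Give all its vertices the word $x$, and join all of them to every vertex of $B$. The new vertices form the layer $V_{t+1}$. Set $H=H_{2s+1}$.

Each layer induces a disjoint union of copies of $\Gamma$. A vertex of $\Gamma(x,B)$ has total agreement at most $rs$ with its neighbors in that copy, and at most $2Q\le2rs$ with $B$. So $H$ has the stated planting.

We claim that every proper coloring $\phi:V(H_t)\to[Q]$ satisfies
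\begin{equation}\label{eq:potential}
|P(\phi)|\ge\frac{t\rho}{2}\cdot3^s.
\end{equation}
This is trivial for $t=0$. Let $\phi'$ be a proper coloring of $H_{t+1}$ with colors in $[Q]$, and let $\phi$ be its restriction to $H_t$. Take a word $x$ and a set $B$ as in Lemma~\ref{lem:block}. At least $\rho$ colors appear on $\Gamma(x,B)$. None of them appears on $B$, so each such color $\gamma$ has $(\gamma,x)\in P(\phi')\setminus P(\phi)$. There are at least $3^s/2$ choices of $x$. Hence $|P(\phi')|\ge|P(\phi)|+\rho3^s/2$, which proves \eqref{eq:potential}.

For $t=2s+1$, the right side of \eqref{eq:potential} exceeds $Q3^s$, the number of all possible pairs. So $H$ has no proper $Q$-coloring.
\end{proof}

\begin{remark}[Why the argument does not lift]
In $H$, all vertices of $\Gamma(x,B)$ are joined to the same set $B$, so they all lose the same colors. In the lift, some vertices over $\Gamma(x,B)$ still lose every color on their list. But their edges to the fibers over $B$ come from independent matchings, so these vertices are rare and span few edges. They cost three extra colors per layer, instead of $\rho$.
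\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take
\[ s=\left\lceil16\sqrt{k/\log k}\right\rceil,\qquad r=\rho=\left\lfloor\frac{s\log s}{120}\right\rfloor,\qquad\Gamma=K_r. \]
Then $\rho s=(\frac{16}{15}+o(1))k\ge k$ and $3rs\le\frac1{40}s^2\log s$. Also $r\le e^{\sqrt s/20}$ for large $k$. Propositions~\ref{prop:base} and~\ref{prop:lift} give a graph of chromatic number more than $k$ whose random lift is $(9s+3)$-colorable with high probability. Deleting a vertex lowers the chromatic number by at most one, so some induced subgraph $H'$ has $\chi(H')=k$. Random lifts of $H'$ obey the same bound.

It remains to make the graph regular. Let $\Delta=\Delta(H')$, and take $\Delta$ ``left'' and $\Delta$ ``right'' copies of $H'$. For each $v\in V(H')$, add a $(\Delta-\deg v)$-regular bipartite graph between the left and the right copies of $v$. The result is $\Delta$-regular. It is $k$-colorable: use one coloring of $H'$ on the left, and the same coloring with the colors cyclically shifted on the right.

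Let $H$ be a component of chromatic number $k$. With high probability, the lift of every copy of $H'$ is $(9s+3)$-colorable. Using separate palettes on the two sides gives $\chi(G)\le18s+6\le300\sqrt{k/\log k}$.
\end{proof}

\subsection{Large Girth}

We use the following theorem of Erd\H{o}s and Hajnal \cite{EH66}. For all integers $n\ge2$, $M$, and $g$, there is a finite $n$-uniform hypergraph whose vertex--edge incidence graph has girth at least $g$, and in which every $M$-coloring of the vertices has a monochromatic edge.

\begin{proposition}[Preserving girth]\label{prop:girth}
In Proposition~\ref{prop:base}, if $\Gamma$ has girth at least $g$, then $H$ may be chosen to have girth at least $g$.
\end{proposition}
\begin{proof}
Keep $Q$ and $H_1$ as before, so that $H_1$ is a disjoint union of copies of $\Gamma$. Given $H_t$ with $t\ge1$, define a \emph{slot} to be a tuple $(x,B,w,u)$, where $(x,B)$ is admissible in $H_t$, $w\in V(\Gamma)$, and $u\in B$. Let $n$ be the number of slots. Every singleton $B$ is admissible with every word, so $n\ge2$. Let $\sH$ be an $n$-uniform hypergraph as above, with $M=Q^{|V(H_t)|}$.

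To form $H_{t+1}$, take one copy of $H_t$, with its words and layers, for each vertex of $\sH$. For each edge $e$ of $\sH$, fix a bijection between the slots and the copies in $e$. For each $e$ and each admissible $(x,B)$, add to layer $t+1$ a copy $\Gamma(e,x,B)$ of $\Gamma$ whose vertices carry the word $x$. Finally, for each $e$ and each slot $(x,B,w,u)$, add a \emph{slot edge}. It joins the vertex $w$ of $\Gamma(e,x,B)$ to the vertex $u$ in the copy of $H_t$ assigned to that slot. The width and noise are bounded as before.

To check the girth, consider a cycle of $H_{t+1}$. If it has no slot edge, it lies in a copy of $H_t$ or of $\Gamma$, and has length at least $g$ by induction. Otherwise, collapse each copy of $H_t$ to its vertex of $\sH$, and collapse all the graphs $\Gamma(e,x,B)$ with the same $e$ to that $e$. Slot edges correspond bijectively to edges of the incidence graph of $\sH$. So the cycle becomes a nonempty closed trail in that graph, and again has length at least $g$.

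To check \eqref{eq:potential}, let $\phi'$ be a proper $Q$-coloring of $H_{t+1}$. By the choice of $M$, there is an edge $e$ on all of whose copies $\phi'$ induces the same coloring $\phi$ of $H_t$. Each vertex of $\Gamma(e,x,B)$ is then adjacent to every color in $\phi(B)$. Lemma~\ref{lem:block} gives $|P(\phi')|\ge|P(\phi)|+\rho3^s/2$ exactly as before, and so $\chi(H_{2s+1})>Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Take $s=\lceil39\sqrt k\rceil$, $r=\lfloor s\log s/120\rfloor$, and $\rho=\lceil s/1500\rceil$. Then $\rho s\ge k$, and $\rho\le r$ for large $k$.

We obtain $\Gamma$ by Erd\H{o}s's deletion argument \cite{Erd59}. Let $d=r/2$ and $n=r^{2g}$, and consider the binomial random graph on $n$ vertices with edge probability $d/n$. As $r\to\infty$, with probability $1-o(1)$ it has $o(n)$ cycles shorter than $g$, has $o(n)$ vertices of degree more than $r$, and has independence number at most $3n(\log d)/d$. Delete the vertices of high degree and one vertex of each short cycle. This leaves a graph $\Gamma$ with at least $n/2$ vertices, girth at least $g$, and $\Delta(\Gamma)\le r$. For large $k$,
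\[ \chi(\Gamma)\ge\frac{d}{6\log d}=(1+o(1))\frac{s}{1440}\ge\rho. \]
For $k\ge k_0(g)$ we also have $|V(\Gamma)|\le r^{2g}\le e^{\sqrt s/20}$.

Propositions~\ref{prop:girth} and~\ref{prop:lift} now give a graph of girth at least $g$ and chromatic number more than $k$. With high probability its random lift has chromatic number at most $9s+3\le400\sqrt k$. Pass to an induced subgraph of chromatic number $k$.
\end{proof}

\section{Lower Bounds: Proof of Theorem~\ref{thm:lower}}

\subsection{Rounding a Coloring of the Lift}

Fix a lift $G$ that satisfies the conclusion of Lemma~\ref{lem:entropy}, with $m\ge4\chi(H)^2$. Let $q=\chi(G)$, so that $2\le q\le\chi(H)$ and $m^{-1/2}\le1/(2q)$. Fix a proper $q$-coloring of $G$, and let $a_v^c$ be the fraction of the fiber of $v$ that has color $c$. Set
\[ U_c=\left\{v\in V(H):a_v^c\ge\frac1{2q}\right\},\qquad K=2\log(2e^2q). \]

\begin{lemma}[Weighted degeneracy]\label{lem:order}
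Each $U_c$ has a linear order $<_c$ such that every $v\in U_c$ satisfies
\[ \sum_{u\sim v,\ u<_cv}a_u^c\le K. \]
\end{lemma}
\begin{proof}
Let $S\subseteq U_c$ be nonempty. Apply Lemma~\ref{lem:entropy} to the vertices of color $c$ lying over $S$. Since $m^{-1/2}\le\sum_{v\in S}a_v^c$,
\[ \sum_{v\in S}a_v^c\sum_{u\in S,\ u\sim v}a_u^c=2\sum_{uv\in E(H[S])}a_u^ca_v^c\le2\big(\log(2eq)+1\big)\sum_{v\in S}a_v^c=K\sum_{v\in S}a_v^c. \]
So for some $v\in S$ the inner sum on the left is at most $K$. Starting from $S=U_c$, place such a vertex last, remove it, and repeat.
\end{proof}

For each $v$, the colors $c$ with $v\in U_c$ occupy at least half of its fiber. Independently for each $v$, choose one such color $c(v)$ with probability proportional to $a_v^c$. Then $\PP[c(v)=c]\le2a_v^c$. Let
\[ Z_v=\big|\{u\sim v:\ c(u)=c(v)\text{ and }u<_{c(v)}v\}\big|. \]
These variables have two properties:
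\begin{enumerate}
\item[(a)] Conditional on $c(v)$, the variable $Z_v$ is a sum of independent indicators with mean at most $2K$. This follows from Lemma~\ref{lem:order}.
\item[(b)] For every $z\ge0$, the set $\{v:Z_v\le z\}$ induces a subgraph of $H$ with chromatic number at most $q(z+1)$. Indeed, for each $c$, its vertices with $c(v)=c$ can be colored greedily in the order $<_c$ with $\lfloor z\rfloor+1$ colors.
\end{enumerate}

\begin{remark}
Lemma~\ref{lem:order} also gives $Z_v\le2qK$ always. By (b), $\chi(H)=O(q^2\log q)$. This recovers the first part of Proposition~\ref{prop:alm}, and with it the optimality of Theorem~\ref{thm:main}.
\end{remark}

\subsection{Fractional Chromatic Number}

\begin{proof}[Proof of Part 1 of Theorem~\ref{thm:lower}]
By (a) and Markov's inequality, each $v$ has $Z_v\le4K$ with probability at least $1/2$. Color the set of such vertices as in (b), and pick one of the at most $q(4K+1)$ colors uniformly at random. The resulting independent set contains each vertex with probability at least $1/(2q(4K+1))$. Hence $\chi_f(H)=O(q\log q)$.

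If $q\le\chi_f(H)$, this gives $q=\Omega(\chi_f(H)/\log\chi_f(H))$. If $q>\chi_f(H)$, the same bound is immediate, since $\chi_f(H)\ge2$.
\end{proof}

\subsection{Maximum Degree}

We use the Lov\'asz Local Lemma in the following form \cite{AS16}. Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ of the others. If $ep(D+1)\le1$, then with positive probability none of the events occurs.

\begin{proof}[Proof of Part 2 of Theorem~\ref{thm:lower}]
Let $\Delta=\Delta(H)$ and $z=\lceil15K+2\log\Delta+2\rceil$. By (a),
\[ \PP[Z_v\ge z]\le\frac{(2K)^z}{z!}\le\left(\frac{2eK}{z}\right)^z\le e^{-z}\le\frac1{e^2\Delta^2}. \]
The event $Z_v\ge z$ depends only on the choices at $v$ and its neighbors. So it is mutually independent of all but at most $\Delta^2$ of the other such events. By the Local Lemma, some choice has $Z_v<z$ for all $v$.

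Then (b) gives $\chi(H)\le q(z+1)$. Since $q\le\Delta+1$ and $\Delta\ge2$, we have $z=O(\log\Delta)$. Therefore $q=\Omega(\chi(H)/\log\Delta)$.
\end{proof}

\end{document}
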